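# Hoare and Milner Synchronisation by a Single Induction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bonchi, Piedeleu, Sobociński and Zanasi showed that two interpretations of the Frobenius structure on string diagrams, copying (black) and adding (white), realise the synchronisation mechanisms of Hoare and of Milner. We give a shorter proof. It rests on a description of *all* transitions of the diagram of a process: they are the transitions of the process, padded on the unused wires with labels that the counit accepts. One induction establishes this description, in both directions and for both colours. It compares labels coordinate by coordinate and involves no rewriting of diagrams.

## 1 Introduction

Process calculi differ in what happens when two components share a name. In Hoare's CSP [4] they must agree on whether the name is used. In Milner's SCCS [7] their actions are combined in an abelian group, where complementary actions cancel. String diagrams replace names by wires, so the choice of mechanism becomes a choice of behaviour for the node at which a wire branches.

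Bonchi, Piedeleu, Sobociński and Zanasi [1] made this precise within the bialgebraic semantics of Turi and Plotkin [9]. They translate processes into diagrams and prove that black nodes, which copy labels, give Hoare's transitions, while white nodes, which add labels, give Milner's. Their proof [1, Appendix D] has one induction for each direction. Both depend on a lemma stating that the black semantics ignores unused names. That lemma depends on a third induction, which rewrites the diagram of a process until an unused wire is visibly disconnected. The white case is declared analogous.

Our contribution is an induction hypothesis that makes these auxiliary results unnecessary. Let $U$ be the set of labels accepted by the counit. We prove that the diagram of $P$ performs a label exactly when that label agrees with an action of $P$ on the alphabet of $P$, and takes values in $U$ elsewhere. The two directions are proved together, and the two colours need separate treatment only for parallel composition. The theorem of [1] is the case of labels that vanish outside the alphabet.

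No result of [1] is assumed. One of its definitions has a misplaced inverse, which must be corrected for the black statement to be true (Remark 2).

*Structure of the paper.* An example in §2 explains the induction hypothesis. We recall the semantics of diagrams in §3, state the theorem in §4 and discuss earlier work in §5. The proof is in Appendix A. Appendix B checks that the objects named in the theorem are well defined.

## 2 Motivating Example

Consider a process $\mathtt f := a_1.\mathtt f$ with alphabet $\{a_1\}$ and a process $\mathtt g := a_2.\mathtt g$ with alphabet $\{a_1,a_2\}$. Under Hoare's rule, $\mathtt f\,|\,\mathtt g$ can perform $a_2$ while $\mathtt f$ idles.

The corresponding black diagram has two wires. It receives the word $01$ and sends a copy to each component. The first component is $\mathtt f$ next to a counit, which terminates the second wire. This component must therefore perform $01$, although $\mathtt f$ has no action involving $a_2$. It can do so because the black counit accepts every label.

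Thus a statement about labels inside the alphabet is too weak to pass through parallel composition. The remedy is to record in the induction hypothesis that $01$ is the idle action of $\mathtt f$, padded with a label accepted by the counit.

## 3 Background: Semantics of String Diagrams

**Carboni–Walters props.** A *prop* is a symmetric strict monoidal category whose objects are the natural numbers, with $\oplus$ acting on them by addition. We write $c;d$ for composition from left to right. A *CW prop* also has a special commutative Frobenius structure
$$\delta\colon 1\to2,\qquad \epsilon\colon 1\to0,\qquad \mu\colon 2\to1,\qquad \eta\colon 0\to1 .$$
*Diagrams* are the arrows of the free CW prop $\mathcal D$ on a signature $\Sigma$. The diagram $\delta_n\colon n\to n+n$ applies $\delta$ to each wire and lists all the first outputs before all the second outputs.

**Black and white.** A colour consists of a set $A$ of labels and a relation for each Frobenius generator.

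| colour | $A$ | $\delta$ relates | set $U$ of labels accepted by $\epsilon$ |
|---|---|---|---|
| black | $2=\{0,1\}$ | $x$ to $xx$ | $2$ |
| white | $\mathbb Z$ | $x+y$ to $xy$ | $\{0\}$ |

Here juxtaposition forms words. The relations for $\mu$ and $\eta$ are the converses of those for $\delta$ and $\epsilon$. Identities and symmetries have the evident relations. In both colours $0\in U$.

**Transitions.** A transition of $c\colon n\to m$ has the form $c\xrightarrow{u/v}c'$, with $u\in A^n$, $v\in A^m$ and $c'\colon n\to m$. We write $c\xrightarrow{u}c'$ when $m=0$. Suppose that $\beta$ assigns a countable set of transitions to each symbol of $\Sigma$. Its extension $\beta^\sharp$ to all diagrams is characterised by three clauses.

1. A symbol $\mathtt f\in\Sigma$ has exactly the transitions in $\beta(\mathtt f)$.
2. Identities, symmetries and Frobenius generators move only to themselves, with exactly the labels in their relations.
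3. The transitions of $c;d$ and $c\oplus d$ are exactly those given by
$$\frac{c\xrightarrow{u/v}c'\quad d\xrightarrow{v/w}d'}{c;d\xrightarrow{u/w}c';d'}\qquad\qquad\frac{c\xrightarrow{u/v}c'\quad d\xrightarrow{u'/v'}d'}{c\oplus d\xrightarrow{uu'/vv'}c'\oplus d'}.$$

This is the coalgebra of [1, §5.2]: clause 1 says that it extends $\beta$, and clauses 2 and 3 spell out its bialgebra equation. Proposition 7 proves existence and uniqueness directly.

## 4 Black and White Frobenius as Hoare and Milner Synchronisation

### 4.1 Syntax

Fix names $\mathcal N=\{a_1,a_2,\dots\}$ and put $[n]=\{a_1,\dots,a_n\}$. Each process variable $\mathtt f$ has an arity $ar(\mathtt f)\in\mathbb N$. Processes are given by
$$P::=\mathtt f\;\mid\; P|P\;\mid\;\nu a_i(P)\;\mid\;P\sigma,$$
where $\sigma$ is a finitely supported permutation of $\mathcal N$. Their *alphabets* are
$$al(\mathtt f)=[ar(\mathtt f)],\qquad al(Q|R)=al(Q)\cup al(R),$$
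$$al(\nu a(Q))=al(Q)\setminus\{a\},\qquad al(Q\sigma)=\sigma^{-1}[al(Q)].$$

**From processes to diagrams.** Let $\Sigma$ contain a symbol $\mathtt f\colon ar(\mathtt f)\to0$ for each variable. The following table defines the typing judgement $n\vdash P$ and the translation $\langle\!\langle P\rangle\!\rangle_n\colon n\to0$.

| rule | premises | conclusion | translation |
|---|---|---|---|
| variable | $ar(\mathtt f)=n$ | $n\vdash\mathtt f$ | $\mathtt f$ |
| weakening | $n\vdash Q$ | $n+1\vdash Q$ | $\langle\!\langle Q\rangle\!\rangle_n\oplus\epsilon$ |
| permutation | $n\vdash Q$, and $\sigma$ fixes all names outside $[n]$ | $n\vdash Q\sigma$ | $\overline\sigma_n;\langle\!\langle Q\rangle\!\rangle_n$ |
| restriction | $n+1\vdash Q$ | $n\vdash\nu a_{n+1}(Q)$ | $(id_n\oplus\eta);\langle\!\langle Q\rangle\!\rangle_{n+1}$ |
| parallel | $n\vdash Q$ and $n\vdash R$ | $n\vdash Q\vert R$ | $\delta_n;(\langle\!\langle Q\rangle\!\rangle_n\oplus\langle\!\langle R\rangle\!\rangle_n)$ |

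The permutation diagram $\overline\sigma_n\colon n\to n$ joins the left wire $a$ to the right wire $\sigma(a)$. The translation does not depend on the typing derivation (Lemma 8).

### 4.2 Semantics

An *action* is a function $\alpha\colon\mathcal N\to A$, and $al(\alpha)$ is the set of names on which it is nonzero. When $A=2$ we also regard actions as sets of names. A word in $A^n$ is identified with an action that vanishes outside $[n]$. The action $a_i$ takes the value $1$ at $a_i$ and $0$ elsewhere.

Each variable has a finite declaration $\mathtt f:=\sum_{i\in I}\alpha_i.P_i$, with $al(\alpha_i)\subseteq[ar(\mathtt f)]$ and $ar(\mathtt f)\vdash P_i$. Both calculi have the rules
$$\mathtt f\xrightarrow{0}\mathtt f,\qquad \mathtt f\xrightarrow{\alpha_i}P_i\quad(i\in I),\qquad \frac{Q\xrightarrow{\alpha}Q'}{Q\sigma\xrightarrow{\alpha\circ\sigma}Q'\sigma}.$$

**Hoare synchronisation.** Take $A=2$. The relation $\to_H$ has the further rules
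$$\frac{Q\xrightarrow{\alpha}Q'\quad R\xrightarrow{\gamma}R'\quad \alpha\cap al(R)=\gamma\cap al(Q)}{Q|R\xrightarrow{\alpha\cup\gamma}Q'|R'}\qquad\frac{Q\xrightarrow{\alpha}Q'}{\nu a(Q)\xrightarrow{\alpha\setminus\{a\}}\nu a(Q')}.$$

**Milner synchronisation.** Take $A=\mathbb Z$. The relation $\to_M$ has the further rules
$$\frac{Q\xrightarrow{\alpha}Q'\quad R\xrightarrow{\gamma}R'}{Q|R\xrightarrow{\alpha+\gamma}Q'|R'}\qquad\frac{Q\xrightarrow{\alpha}Q'\quad\alpha(a)=0}{\nu a(Q)\xrightarrow{\alpha}\nu a(Q')}.$$

With $U=2$ for Hoare and $U=\{0\}$ for Milner, the two restriction rules become the same rule:
$$\frac{Q\xrightarrow{\alpha}Q'\quad\alpha(a)\in U}{\nu a(Q)\xrightarrow{\alpha[a\mapsto0]}\nu a(Q')}.\tag{1}$$

**Lemma 1.** *In either calculus, if $n\vdash P$ and $P\xrightarrow{\alpha}P'$, then $al(\alpha)\subseteq al(P)\subseteq[n]$ and $n\vdash P'$.*

*Proof.* Use induction on $n\vdash P$. For variables this is the requirement on declarations, and weakening is immediate. The other three rules take a union, delete a name or apply $\sigma^{-1}$, doing the same to supports of actions as to alphabets. Their targets keep the outermost constructor, so the same typing rule applies. ∎

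**Remark 2.** Two details differ from the text of [1].

First, the requirement on declarations is implicit there, since it is needed to define $\beta$ below. The paper also asks that every name in $[ar(\mathtt f)]$ occur in the declaration. We do not need this.

Second, [1] combines the label $\alpha\circ\sigma$ with the alphabet $\sigma[al(Q)]$. This agrees with our definition for involutions, but in general it makes the black statement false. Take $\mathtt f:=a_1.\mathtt f$ of arity $1$ and the cycle $\sigma\colon a_1\mapsto a_2\mapsto a_3\mapsto a_1$. The only actions of $\mathtt f\sigma$ are $\emptyset$ and $\{a_3\}$, while its alphabet would be $\{a_2\}$. Its black diagram performs every word in $2^3$, however the wires are permuted, and so performs $\{a_2\}$.

We have therefore inverted $\sigma$ in the alphabet. Inverting it in the transition rule and in $\overline\sigma_n$ instead gives the same calculus, with $\sigma^{-1}$ written for $\sigma$ throughout. Milner's rules do not mention alphabets and are unaffected.

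**Semantic correspondence.** For $\mathtt f:=\sum_{i\in I}\alpha_i.P_i$, let $\beta(\mathtt f)$ consist of
$$\mathtt f\xrightarrow{0}\mathtt f\qquad\text{and}\qquad\mathtt f\xrightarrow{\alpha_i}\langle\!\langle P_i\rangle\!\rangle_{ar(\mathtt f)}\quad(i\in I).$$
Write $\to_b$ and $\to_w$ for its black and white extensions.

**Theorem 3** ([1, §6]). *Let $n\vdash P$ and $al(\alpha)\subseteq al(P)$.*

- ***Hoare is black.*** *If $P\xrightarrow{\alpha}_HP'$, then $\langle\!\langle P\rangle\!\rangle_n\xrightarrow{\alpha}_b\langle\!\langle P'\rangle\!\rangle_n$. Conversely, if $\langle\!\langle P\rangle\!\rangle_n\xrightarrow{\alpha}_bd$, then $d=\langle\!\langle P'\rangle\!\rangle_n$ for some $n\vdash P'$ with $P\xrightarrow{\alpha}_HP'$.*
- ***Milner is white.*** *The same holds with $\to_M$ and $\to_w$ in place of $\to_H$ and $\to_b$. In this case it suffices that $al(\alpha)\subseteq[n]$.*

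**Example 4.** For the processes of §2, the Hoare actions of $\mathtt f|\mathtt g$ are $\emptyset$ and $\{a_2\}$, and the black diagram performs $00$ and $01$. The Milner actions are $0$, $a_1$, $a_2$ and $a_1+a_2$, and the white diagram performs $00$, $10$, $01$ and $11$. The black transition of $\langle\!\langle\mathtt f\rangle\!\rangle_2$ labelled $01$ shows that the hypothesis on $\alpha$ cannot be dropped from the first item.

## 5 Related and Future Work

The calculus, the translation and Theorem 3 are due to [1]. That paper has a journal version [2]. Our comparison of proofs refers to the arXiv text of [1], and we have not checked it against [2]. We know of no proof by other authors. The lemma of [1] on unused names is the closest precursor of Proposition 6 below. There it is obtained from the shape of the diagram, whereas here its content is carried by the induction hypothesis.

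The ideas behind that hypothesis are older. Hoare [4, Chapter 2] describes the traces of a parallel composition by their restrictions to the alphabets of the components, and our black parallel case is a one-step form of this law. De Francesco Albasini, Sabadini and Walters [3] recast Winskel's synchronisation algebras [10] using monoids in a category of relations. They point out that the unit for broadcast is not a partial function. Our set $U$ is this relational unit. The composition rules of §3 go back at least to Span(Graph) [5], and the Frobenius structures on relations were classified by Pavlovic [8]. The two mechanisms are also compared in synchronised hyperedge replacement [6].

Our argument uses the fact that transitions preserve the type of a process. Whether a similarly short argument covers mobility, as treated in [6], is left open.

## A Proof of Theorem 3

Fix either Hoare and black, or Milner and white, and omit the subscripts on arrows.

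**Definition 5.** Let $\alpha$ be an action that vanishes outside $X\subseteq[n]$. A word $v\in A^n$ *pads $\alpha$ over $X$* if
$$v(a)=\alpha(a)\ \text{ for }a\in X,\qquad v(a)\in U\ \text{ for }a\in[n]\setminus X.$$

In black this just says that $v$ agrees with $\alpha$ on $X$. In white it says that $v=\alpha$.

**Proposition 6.** *Let $n\vdash P$ and $v\in A^n$. Then $\langle\!\langle P\rangle\!\rangle_n\xrightarrow{v}d$ if and only if there is a transition $P\xrightarrow{\alpha}P'$ such that $v$ pads $\alpha$ over $al(P)$ and $d=\langle\!\langle P'\rangle\!\rangle_n$.*

*Proof.* We use induction on the typing derivation. For the variable rule, $al(\mathtt f)=[n]$, so padding is equality and the claim is the definition of $\beta$.

Each other rule places the diagram of its premise $Q$ (and $R$, for parallel) in a context containing no symbol of $\Sigma$. By clauses 2 and 3 of §3, the composite moves exactly when these diagrams move with labels that the context permits, and the context stays fixed. By the induction hypothesis, their moves are the padded versions of process transitions $Q\xrightarrow{\alpha}Q'$ (and $R\xrightarrow{\gamma}R'$). Every transition of $P$ also arises from such process transitions, and its target translates to the same context around the diagram of $Q'$ (and $R'$).

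The targets therefore agree. It remains to fix these process transitions and prove the following statement about labels:

> From the paddings of $\alpha$ (and $\gamma$), the context produces exactly the paddings of the resulting action of $P$. It produces nothing if the side condition of the process rule fails.

Put $X=al(Q)$ and $Y=al(R)$. By Lemma 1, $\alpha$ vanishes outside $X$ and $\gamma$ vanishes outside $Y$. In each case, $n$ is as in the table of §4.1.

- **Weakening.** The context $-\oplus\epsilon$ produces the words $vk$ such that $v$ pads $\alpha$ over $X$ and $k\in U$. Since $a_{n+1}\notin X$, these are exactly the paddings of length $n+1$.

- **Permutation.** The context $\overline\sigma_n;-$ produces the words $v\circ\sigma$ such that $v$ pads $\alpha$ over $X$. Since $\sigma$ permutes $[n]$, these are exactly the paddings of $\alpha\circ\sigma$ over $\sigma^{-1}[X]$.

- **Restriction.** Write $a=a_{n+1}$. The context $(id_n\oplus\eta);-$ produces the words $v$ such that $vk$ pads $\alpha$ over $X$ for some $k\in U$. On the first $n$ coordinates, this says that $v$ pads $\alpha[a\mapsto0]$ over $X\setminus\{a\}$. On the last coordinate, a suitable $k$ exists exactly when $\alpha(a)\in U$, which is the side condition of (1). Indeed, if $a\in X$ then $k$ must equal $\alpha(a)$. Otherwise $\alpha(a)=0\in U$, and $k=0$ will do.

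- **Parallel.** In white, padding is equality and the context adds the two labels. It produces just $\alpha+\gamma$, as required.

  In black, the context copies its label. It produces the words that agree with $\alpha$ on $X$ and with $\gamma$ on $Y$. There are none unless $\alpha$ and $\gamma$ agree on $X\cap Y$, which is Hoare's condition $\alpha\cap Y=\gamma\cap X$. When they do agree, $\alpha\cup\gamma$ restricts to $\alpha$ on $X$ and to $\gamma$ on $Y$. The words produced are then exactly those that agree with $\alpha\cup\gamma$ on $X\cup Y$. ∎

*Proof of Theorem 3.* Consider any transition $P\xrightarrow{\gamma}P'$. By Lemma 1, $n\vdash P'$ and $\gamma$ vanishes outside $al(P)$. By hypothesis $\alpha$ also vanishes there, and $0\in U$. Hence $\alpha$ pads $\gamma$ over $al(P)$ if and only if $\alpha=\gamma$. In white, this equivalence holds for every $\alpha\in A^n$. Proposition 6 with $v=\alpha$ now gives both directions of both items. ∎

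## B More Details on the Definitions

The statement of Theorem 3 presupposes that $\beta^\sharp$ and the translation are well defined. We check both facts here. These are the only arguments that use the equations between diagrams.

### B.1 Existence of the Semantics

**Proposition 7.** *For either colour, exactly one transition relation on $\mathcal D$ satisfies clauses 1–3 of §3.*

*Proof.* Let $\mathcal E(n,m)$ consist of the countable subsets of $A^n\times\mathcal D(n,m)\times A^m$. Define
$$S;T=\{(u,\,c;d,\,w)\mid(u,c,v)\in S,\ (v,d,w)\in T\},$$
$$S\oplus T=\{(uu',\,c\oplus d,\,vv')\mid(u,c,v)\in S,\ (u',d,v')\in T\}.$$
For a relation $r\subseteq A^n\times A^m$ and a diagram $c\colon n\to m$, put $[r,c]=\{(u,c,v)\mid u\mathrel{r}v\}$. Then $[r,c];[s,d]=[r;s,\,c;d]$, and likewise for $\oplus$. Interpret each identity, symmetry or Frobenius generator $g$ as $[r_g,g]$, where $r_g$ is its relation from §3.

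In each axiom of symmetric strict monoidal categories, every variable occurs once on each side. An element of either side is obtained by choosing one triple for each variable, subject to the same matching conditions and with the same outer labels. The two resulting diagrams are equal by that axiom in $\mathcal D$. Thus $\mathcal E$ is a prop.

The Frobenius axioms contain no variables and hold in $\mathcal D$, so it suffices to check them on relations. In black, both sides of each axiom relate exactly the pairs of words in which all letters are equal. In white, both sides relate exactly the pairs of words with equal sums; for the Frobenius law, the label on the internal wire is found by subtraction. Thus $\mathcal E$ is a CW prop.

Clauses 1–3 say that sending a diagram to its set of transitions is a morphism of CW props $\mathcal D\to\mathcal E$ extending $\beta$. As $\mathcal D$ is free, there is exactly one such morphism. ∎

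This also recovers the compositionality of bisimilarity shown in [1]. Close bisimilarity under $;$ and $\oplus$. By clause 3 and induction on the closure, the result is a bisimulation, so bisimilarity is a congruence.

### B.2 Independence of the Typing Derivation

**Lemma 8.** *All derivations of $n\vdash P$ have the same translation.*

*Proof.* Let $c,d\colon n\to0$, and let $\sigma$ fix all names outside $[n]$. The counit law and the symmetric monoidal laws give
$$(\delta_n;(c\oplus d))\oplus\epsilon=\delta_{n+1};((c\oplus\epsilon)\oplus(d\oplus\epsilon)),\qquad(\overline\sigma_n;c)\oplus\epsilon=\overline\sigma_{n+1};(c\oplus\epsilon).$$
So a weakening that follows a parallel or permutation rule can be moved to the premises of that rule without changing the diagram. Each move passes to smaller subterms. We therefore reach a derivation in which only variables and restrictions are weakened. A judgement has at most one such derivation, because $\mathtt f$ can be introduced only at type $ar(\mathtt f)$, and $\nu a_{k+1}(Q)$ only at type $k$. ∎
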